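\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sm}{\setminus}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Characteristic varieties in characteristic $5$]
{The first characteristic varieties of line arrangements
are not combinatorial in characteristic $5$}
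\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit an arrangement of $17$ lines in $\cc\pp^2$ and a rank one
local system over $\ff_5$ on its complement, such that the dimension of
the first cohomology is not determined by the intersection lattice and
the monodromies around the lines. We deduce that two arrangements with
isomorphic lattices can have non-isomorphic first characteristic
varieties over every field of characteristic $5$. We also show that the
lattice does not determine the monodromy, on integral first homology,
of the circle-valued function given by a product of positive powers of
the defining forms.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The ordinary cohomology of the complement of a complex arrangement can
be read off from the intersection lattice. For twisted coefficients the
same is true in many cases. For instance, Kohno and Pajitnov \cite{KP}
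proved that the Novikov homology of a positive class is concentrated in
one degree, and that its rank is the absolute value of the Euler
characteristic. The same happens for a generic local system of rank
one. The problem is to understand the remaining local systems. In this
paper we show that the lattice does not suffice for this, already in
degree one.

Let $\cB$ be a finite set of lines in $\cc\pp^2$, let $M(\cB)$ be the
complement of their union, and let $k$ be a field. A homomorphism
$\rho:\pi_1(M(\cB))\to k^*$ is given by its values $\rho(\ell)$ on the
positive meridians of the lines. We call these values the
\emph{weights} of $\rho$; the only condition on them is
$\prod_\ell\rho(\ell)=1$. The group of all such characters will be
denoted by $T(\cB,k)$. We use the same letter for a character and for
the corresponding local system.

\begin{defi}
The \emph{depth} of $\rho\in T(\cB,k)$ is $\dim_k H^1(M(\cB),\rho)$.
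The \emph{first characteristic varieties} of $\cB$ over $k$ are the
sets $\cV_s(\cB,k)$ of characters of depth at least $s$, where $s\ge1$.
\end{defi}

Over $\cc$ these varieties give the first Betti numbers of finite
abelian coverings. Over fields of positive characteristic they detect
torsion in the homology of such coverings and count metabelian
quotients of the fundamental group (see \cite{Su01}, \cite{MS},
\cite{DS}). They also bound the set of classes with vanishing Novikov
homology \cite{PS}.

Whether the lattice determines these varieties is an old question. For
$k=\cc$ it determines the components passing through the trivial
character (see \cite{FY}). The fundamental group itself is not
combinatorial \cite{Ry}, \cite{AGV}, but the pairs constructed in these
two papers have the same first characteristic varieties over $\cc$, and
the question is recorded as open in \cite{Su26}. For topological line
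arrangements, whose members need not be algebraic lines, Sugawara
\cite{Sug} has shown that the first Betti number of the Milnor fiber is
not combinatorial. As far as we know, there was no counterexample in
degree one for complex lines over any field of coefficients.

We give a counterexample over every field of characteristic $5$. The
case $k=\cc$ is \emph{not} settled here; see Section \ref{s:remarks}.

\section{Main results}\label{s:results}

Let $x,y$ be affine coordinates in $\cc\pp^2$. Denote by $\cA$ the
arrangement of $17$ lines defined by the polynomial
$$
(y^4-x^4)\,(y^4-1)\,\big(4y^4+(x-1)^4\big)\,
(x^2+1)\,(x-2-i)\,(5x-2-i)\,(x-1).
$$
The line at infinity does not belong to $\cA$. Let $t\in\{2,3\}$ be one
of the two square roots of $-1$ in $\ff_5$. We define a character
$\rho_t\in T(\cA,\ff_5)$ by the second column of the following table,
in which $\zeta$ runs over the fourth roots of unity in $\cc$.
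$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
\text{line }\ell & \rho_t(\ell) & \alpha_\ell\\ \hline
A_\zeta:\ y=\zeta x & t & 1\\
B_\zeta:\ y=\zeta & t^{-1} & 3\\
C_\zeta:\ y=\zeta\,\frac{1+i}{2}\,(x-1) & -1 & 2\\
x=i,\quad x=-i & -1 & 2\\
x=2+i & t^{-1} & 3\\
x=(2+i)/5 & t & 1\\
x=1 & 1 & 4
\end{array}
$$
Note that $\rho_3=\rho_2^{-1}$. The positive integers in the third
column satisfy $\rho_t(\ell)=t^{\alpha_\ell}$, and their sum is $36$.

Let $\bar\cA$ be the complex conjugate arrangement. The bijection
$\ell\mapsto\bar\ell$ is an isomorphism of intersection lattices. We
use it to transfer the weights $\rho_t(\ell)$ and the numbers
$\alpha_\ell$ to $\bar\cA$.

\begin{theo}\label{t:main}
There is $t\in\{2,3\}$ such that
$$
\dim H^1(M(\cA),\rho_t)=1,\qquad H^1(M(\cA),\rho_t^{-1})=0,
$$
while
$$
H^1(M(\bar\cA),\rho_t)=0,\qquad \dim H^1(M(\bar\cA),\rho_t^{-1})=1.
$$
In particular, the depth of a character over $\ff_5$ is not determined
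by the intersection lattice and the weights.
\end{theo}

The characteristic varieties of $\cA$ and $\bar\cA$ are different, but
they are exchanged by the inversion $\rho\mapsto\rho^{-1}$. The next
theorem gives a pair for which no identification of the character
groups is possible.

\begin{theo}\label{t:noniso}
There are line arrangements $\cD^+$ and $\cD^-$, defined over $\qq(i)$
and with isomorphic intersection lattices, such that for every field
$k$ of characteristic $5$ the following holds.

1) No group isomorphism $T(\cD^+,k)\to T(\cD^-,k)$ maps
$\cV_s(\cD^+,k)$ onto $\cV_s(\cD^-,k)$ for all $s$.

2) If $k$ is algebraically closed, then no isomorphism of algebraic
groups $T(\cD^+,k)\to T(\cD^-,k)$ maps $\cV_1(\cD^+,k)$ onto
$\cV_1(\cD^-,k)$.
\end{theo}

To state the last result, choose linear forms $\xi_\ell$ on $\cc^3$
defining the lines of $\cA$, and put
$\Phi=\prod_\ell\xi_\ell^{\alpha_\ell}$. The circle-valued function
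$\Phi/|\Phi|$ is a fibration of the complement of $\Phi^{-1}(0)$. It
represents a positive class in the sense of \cite{KP}, and its fiber is
homotopy equivalent to $F(\cA)=\Phi^{-1}(1)$. The monodromy $h$ is the
multiplication by $e^{2\pi i/36}$. Define $F(\bar\cA)$ in the same way,
with the same exponents.

\begin{coro}\label{c:monodromy}
The $\zz[h]$-modules $H_1(F(\cA),\zz)$ and $H_1(F(\bar\cA),\zz)$ are
not isomorphic.
\end{coro}

Here is the idea of the proof of Theorem \ref{t:main}. Project the
complement to the $x$-line. The cohomology of the fibers contains a
local system of rank two, which is the pull-back of a hypergeometric
system by a rational function $\lambda(x)$ of degree $6$. The
arrangement is chosen so that $\lambda$ is exactly the covering given
by the action of the hypergeometric monodromy on the six points of
$\pp^1(\ff_5)$. The pull-back therefore has an invariant line. It has
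only one, and this breaks the symmetry between $\rho$ and $\rho^{-1}$.

Several ingredients come from earlier work. Suciu \cite{Su26} points
out that in positive characteristic Galois conjugate characters may
have different depths. Metabelian coverings were used to tell apart
conjugate plane curves of higher degree in \cite{ACM}. The
hypergeometric systems are those of \cite{DM}, and coverings obtained
by reducing triangle groups modulo a prime are studied in \cite{CV}.
The passage from Theorem \ref{t:main} to Theorem \ref{t:noniso} follows
Rybnikov's idea \cite{Ry} of joining an arrangement either to a copy of
itself or to a conjugate copy. The proofs below use only standard
algebraic topology and no machine computation.

\section{Local systems on bundles of punctured lines}\label{s:bundles}

In this section $k$ is an arbitrary field. Let $S$ be a connected
smooth curve, closed in a smooth complex surface $Z$, and let $\rho$ be
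a local system on $Z$. We will often use the Gysin sequence
\begin{equation}\label{f:gysin}
0\to H^1(Z,\rho)\to H^1(Z\sm S,\rho)\to H^0(S,\rho).
\end{equation}

\begin{lemm}\label{l:add}
Let $\rho\in T(\cB,k)$, and let $\ell\notin\cB$ be a line. The map
$$
H^1(M(\cB),\rho)\to H^1(M(\cB\cup\{\ell\}),\rho)
$$
is injective. It is bijective if for some point $p\in\ell$ the product
of the weights of the lines of $\cB$ through $p$ is different from $1$.
\end{lemm}

\begin{proof}
Apply \eqref{f:gysin} to $S=\ell\cap M(\cB)$. The product in question
is the monodromy of $\rho|_S$ around $p$.
\end{proof}

Let $B$ be the complement of a finite subset of $\cc$. Let $E$ be
obtained from $B\times\cc$ or from $B\times\pp^1$ by removing the
graphs of finitely many polynomials, and assume that these graphs are
disjoint over $B$. Then $E\to B$ is a locally trivial bundle; denote
its fibers by $F_x$. Let $\rho$ be a character of $\pi_1(E)$ which is
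non-trivial on the fiber. The spaces $H^1(F_x,\rho)$ form a local
system $\cR(\rho)$ on $B$. Since $H^0(F_x,\rho)=0$, the Leray spectral
sequence gives
\begin{equation}\label{f:leray}
H^1(E,\rho)=H^0(B,\cR(\rho)).
\end{equation}
Two characters with the same restriction to the fiber differ by a
character $\chi$ of $\pi_1(B)$, and the corresponding systems $\cR$
differ by the tensor product with $\chi$.

Let us describe the monodromy of $\cR(\rho)$ around a puncture $x_0$ of
$B$. Denote by $w$ the coordinate in the fiber. Around each value of
$w$ taken at $x_0$ by at least two of the removed sections choose a
small round disc $D$. We assume that all the differences of the
sections passing through $D$ vanish at $x_0$ to the same order $e(D)$.
Let $\tau$ be a small positive loop around $x_0$ on which $w$ has a
constant generic value outside the discs. We call $v=\rho(\tau)$ the
\emph{vertical weight} at $x_0$.

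Let $F=F_x$ with $x$ close to $x_0$, and put $\mu(D)=\rho(\partial D)$.
A class in $H^1(F,\rho)$ will be called \emph{inner} for $D$ if it
vanishes on $F\sm\Int D$, and \emph{outer} for $D$ if it vanishes on
$F\cap D$.

\begin{lemm}\label{l:local}
The loop $\tau$ acts on $H^1(F,\rho)$ as $v\prod_D T_D^{e(D)}$, where
the $T_D$ are commuting operators with the following properties.

1) If $\mu(D)\ne1$, then $H^1(F,\rho)$ is the direct sum of the spaces
of inner and of outer classes for $D$. The operator $T_D$ acts on the
first by $\mu(D)$ and on the second by $1$.

2) If $\mu(D)=1$, then $T_D$ is unipotent.
\end{lemm}

\begin{proof}
Take the base point on $\tau$ and join it to the discs by disjoint
tails. Let $d\in\pi_1(F)$ be the positive boundary loop of $D$. The
geometric monodromy is the product of the $e(D)$-th powers of the Dehn
twists along the circles $\partial D$. More precisely, $\tau$ commutes
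with the loops lying outside the discs. The element $\tau d^{e(D)}$
commutes with the loops lying in $D$, because the punctures in $D$ are
almost constant in the coordinate $(w-s(x))/(x-x_0)^{e(D)}$, where $s$
is one of the sections through $D$. Thus
$\tau^{-1}g\tau=d^{e(D)}gd^{-e(D)}$ for a loop $g$ in $D$.

On cocycles we have $(\tau u)(g)=v\,u(\tau^{-1}g\tau)$. This gives the
stated product, where $T_D$ does not change the values of $u$ on the
loops outside $D$, and
\begin{equation}\label{f:twist}
(T_Du)(g)=u(dgd^{-1})=\mu(D)\,u(g)+(1-\rho(g))\,u(d)
\end{equation}
for the loops $g$ in $D$. If $\mu(D)=1$, then $(T_D-1)^2=0$. If
$\mu(D)\neq1$, then $\partial D$ is acyclic, and the Mayer--Vietoris
sequence gives the decomposition. In this case every class has a
representative with $u(d)=0$, and \eqref{f:twist} gives the
eigenvalues.
\end{proof}

\section{A hypergeometric system modulo $5$}\label{s:hyper}

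In this section and the next one $k=\ff_5$ and $t^2=-1$. Note that
$t^{-1}=-t$. Put
$$
P=\pp^1\sm\{0,1,\infty\},\qquad
U=\{(\lambda,z)\in P\times P\ |\ z\ne\lambda\}.
$$
Consider the character of $\pi_1(U)$ with weights $-1,\ t,\ t^{-1}$
around $z=0,\ z=\lambda,\ z=1$ respectively, and with trivial weights
around $\lambda=0$ and $\lambda=1$. Its weight around $z=\infty$ is
$-1$. Let $\cH$ be the local system $\cR$ associated with this
character and with the projection $(\lambda,z)\mapsto\lambda$. It is a
system of rank two on $P$.

\begin{lemm}\label{l:hyper}
1) The monodromy of $\cH$ around $\lambda=0$ has two eigenlines, formed
by the inner and by the outer classes, and the ratio of its eigenvalues
has order $4$. The same holds around $\lambda=\infty$.

2) The monodromy around $\lambda=1$ is a non-trivial unipotent
operator.

3) The system $\cH$ has no subsystem of rank one.
\end{lemm}

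\begin{proof}
1) At $\lambda=0$ the puncture $z=\lambda$ collides with $z=0$. At
$\lambda=\infty$ it collides with $z=\infty$, and we use the
coordinates $1/\lambda$ and $1/(z+1)$. In both cases $e=1$, and
$\mu=-t$ has order $4$. Each side of $\partial D$ is a sphere with
three holes and non-trivial weights, so it contributes one dimension.
Now apply Lemma \ref{l:local}.

2) Take $0<\lambda<1$. Let $g_1,g_2,g_3$ be standard generators going
around $0,\lambda,1$, so that $g_1g_2$ and $g_2g_3$ bound neighbourhoods
of $[0,\lambda]$ and $[\lambda,1]$. Their weights
$(t_1,t_2,t_3)=(-1,t,t^{-1})$ are all different from $1$. A cocycle is
the triple of its values on the $g_j$, and the coboundaries are the
multiples of $(1-t_1,1-t_2,1-t_3)$. By \eqref{f:twist} the monodromy
around $\lambda=1$ is
$$
u\ \mapsto\ u+u(g_2g_3)\cdot(0,1-t_2,1-t_3)
\ \sim\ u-(1-t_1)\,u(g_2g_3)\cdot(1,0,0).
$$
This is a non-trivial unipotent operator. Its only eigenline is spanned
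by the class $\omega$ of $(1,0,0)$.

3) A subsystem of rank one must be spanned by $\omega$. Let $D$ be a
disc around $[0,\lambda]$ not containing $1$. The values of $(1,0,0)$
on $g_1,g_2$ are $(1,0)$, which is not a multiple of $(1-t_1,1-t_2)$.
So $\omega$ is not outer for $D$. Its values on $g_1g_2,\,g_3$ are
$(1,0)$, which is not a multiple of $(1-t_1t_2,1-t_3)$. So $\omega$ is
not inner either. By 1), it is not an eigenvector of the monodromy
around $\lambda=0$.
\end{proof}

The lines in the stalks of $\cH$ form a covering $\pp(\cH)\to P$ with
six sheets. We now identify this covering. Put
\begin{equation}\label{f:lambda}
\lambda(x)=\frac{5x^2-4x+1}{x^4\,(x^2-4x+5)},
\qquad\text{so that}\qquad
1-\lambda(x)=\frac{(x-1)^5(x+1)}{x^4\,(x^2-4x+5)}.
\end{equation}
The simple zeros of $\lambda$ are $(2\pm i)/5$, and its simple poles
are $2\pm i$.

\begin{prop}\label{p:belyi}
The covering $\pp(\cH)\to P$ is isomorphic to
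$\lambda:\lambda^{-1}(P)\to P$.
\end{prop}

\begin{proof}
By Lemma \ref{l:hyper} the loops around $0$, $\infty$, $1$ act on
$\pp^1(\ff_5)$ with the cycle types $(4,1,1)$, $(4,1,1)$, $(5,1)$. The
point fixed by the last permutation is not fixed by the whole group, so
the covering is connected. The total ramification is $3+3+4=10$, hence
the compactified covering has genus zero.

Choose a coordinate $x$ on it such that the ramified points over
$0,\infty,1$ are $x=\infty,0,1$ respectively. Then the covering map is
$p(x)/(x^4q(x))$, where $p$ and $q$ are quadratic polynomials and
$p\equiv x^4q$ modulo $(x-1)^5$. By \eqref{f:lambda} the polynomials
$p_0=5x^2-4x+1$ and $q_0=x^2-4x+5$ satisfy the same congruence.
Therefore $pq_0-p_0q$ is divisible by $(x-1)^5$. Its degree is at most
$4$, so it vanishes.
\end{proof}

Put
$$
X=\Big\{0,\ \pm1,\ \pm i,\ 2\pm i,\ \frac{2\pm i}{5}\Big\},
\qquad B=\cc\sm X.
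$$
Then $B=\lambda^{-1}(P)\sm\{\pm i\}$.

\begin{coro}\label{c:line}
The system $\lambda^*\cH$ on $B$ has exactly one subsystem $\cL$ of
rank one. Near one of the two points $2\pm i$ it consists of the inner
classes, and near the other one of the outer classes. The same holds
for the two points $(2\pm i)/5$.
\end{coro}

\begin{proof}
The pull-back of $\cH$ to $\pp(\cH)$ has a tautological subsystem of
rank one. The unramified points over $\lambda=\infty$ correspond
bijectively to the eigenlines of the monodromy around $\infty$, and
near such a point the tautological subsystem is the corresponding
eigenline. The same holds over $\lambda=0$. Finally, $x=-1$ is an
unramified point over $\lambda=1$. The monodromy of $\lambda^*\cH$
around it has only one eigenline, which proves the uniqueness.
\end{proof}

\section{The cohomology of $M(\cA)$}\label{s:cohomology}

In this section we prove Theorem \ref{t:main} and Corollary
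\ref{c:monodromy}. Put
$$
q_1(x)=x^4,\qquad q_2(x)=1,\qquad q_3(x)=-\tfrac14(x-1)^4 .
$$
The lines $A_\zeta$, $B_\zeta$, $C_\zeta$ are the components of the
curves $y^4=q_1$, $y^4=q_2$, $y^4=q_3$ respectively. We have
\begin{equation}\label{f:diff}
\begin{aligned}
q_1-q_2&=(x^2+1)(x^2-1),\\
q_1-q_3&=\tfrac14(x^2+1)(5x^2-4x+1),\\
q_2-q_3&=\tfrac14(x^2+1)(x^2-4x+5).
\end{aligned}
\end{equation}
Hence $B$ is exactly the set of those $x$ for which $0,q_1,q_2,q_3$ are
pairwise distinct. The space
$$
E=\{(x,y)\in B\times\cc\ |\ y^4\ne q_j(x)\ \text{ for } j=1,2,3\}
$$
is the complement of $22$ lines: the twelve lines above, the nine
vertical lines over $X$, and the line at infinity.

For signs $\varepsilon,\delta\in\{\pm1\}$ define a character
$\rho(t,\varepsilon,\delta)$ of $\pi_1(E)$ as follows. Its weights on
$A_\zeta$, $B_\zeta$, $C_\zeta$ are $t$, $t^{-1}$, $-1$. Its vertical
weights are
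\begin{equation}\label{f:vertical}
-1\ \text{ at }\ \pm i,\qquad
t^{-1}\ \text{ at }\ 2+\varepsilon i,\qquad
t\ \text{ at }\ \frac{2+\delta i}{5},
\end{equation}
and $1$ at the other five points of $X$. The weight of the line at
infinity is then $1$. The character $\rho(t,1,1)$ is the restriction of
$\rho_t$ to $E$.

\begin{prop}\label{p:unique}
For each $t$ there is exactly one pair $(\varepsilon,\delta)$ such that
$H^1(E,\rho(t,\varepsilon,\delta))\ne0$. For this pair the dimension
equals $1$.
\end{prop}

We will split this cohomology into four summands. Let
$N\subset B\times\cc$ be the complement of the graphs $w=q_j(x)$, and
put $N^*=N\sm\{w=0\}$. Let $\sigma_1$ be the character of $\pi_1(N)$
with the weights $t,t^{-1},-1$ on the three graphs and with the
vertical weights \eqref{f:vertical}. For $\theta\in\ff_5^*$,
$\theta\neq1$, let $\sigma_\theta$ be the character of $\pi_1(N^*)$
with the same weights and with the weight $\theta$ on $w=0$.

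The map $\pi:E\to N$, $\pi(x,y)=(x,y^4)$, is a cyclic covering of
degree $4$ branched along $w=0$, and
$\rho(t,\varepsilon,\delta)=\pi^*\sigma_1$. The field $\ff_5$ contains
the fourth roots of unity, so the direct image of this local system
splits into four eigensheaves. One of them is $\sigma_1$. The others
are the extensions by zero of the systems $\sigma_\theta$. Since
$\theta\ne1$, such an extension coincides with the derived direct image
from $N^*$. Therefore
\begin{equation}\label{f:split}
H^1(E,\rho(t,\varepsilon,\delta))
=H^1(N,\sigma_1)\oplus\bigoplus_{\theta\ne1}H^1(N^*,\sigma_\theta).
\end{equation}
Proposition \ref{p:unique} follows from \eqref{f:split} and the next
three lemmas.

\begin{lemm}\label{l:one}
$H^1(N,\sigma_1)=0$.
\end{lemm}

\begin{proof}
The coordinate $z=(w-q_3)/(q_2-q_3)$ identifies $N$ with the pull-back
of $U\to P$ by the function
$$
\lambda_1(x)=\frac{q_1-q_3}{q_2-q_3}=\frac{5x^2-4x+1}{x^2-4x+5}.
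$$
The weights in the fibers agree, so $\cR(\sigma_1)$ is the tensor
product of $\lambda_1^*\cH$ with a character. A non-zero section of
$\cR(\sigma_1)$ would span a subsystem of rank one in
$\lambda_1^*\cH$, that is, it would give a lift of $\lambda_1$ to
$\pp(\cH)$. By Proposition \ref{p:belyi} the function $\lambda_1$ of
degree $2$ would then factor through a function of degree $6$, which is
impossible. It remains to apply \eqref{f:leray}.
\end{proof}

\begin{lemm}\label{l:four}
If $\theta^2=-1$, then $H^1(N^*,\sigma_\theta)=0$.
\end{lemm}

\begin{proof}
We treat the case $\varepsilon=1$; the case $\varepsilon=-1$ is its
mirror image. The weights of $\sigma_\theta$ around $w=0$ and around
$w=\infty$ are $\theta$ and $-\theta^{-1}=\theta$, so both are
different from $1$. Suppose that $u$ is a non-zero section of
$\cR(\sigma_\theta)$. Denote by $u_s$ its value at the point
$x=s+i\in B$, where $0<s<2$.

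At $x=i$ the sections $q_1,q_2,q_3$ collide, and $e=1$, $\mu=-1$,
$v=-1$. At $x=2+i$ the sections $q_2,q_3$ collide, and $e=1$, $\mu=t$,
$v=t^{-1}$. In both cases $v\ne1$, so by Lemma \ref{l:local} an
invariant class is inner. Thus for $s$ close to $0$ the class $u_s$ is
inner for a small disc $D'$ containing $q_1,q_2,q_3$. For $s$ close to
$2$ it is inner for a small disc $D$ containing $q_2,q_3$. Both discs
are centered at $w=1$.

The arguments of $q_2$, $q_1$, $q_3$ at $x=s+i$ are
$$
0,\qquad \varphi_1=4\arg(s+i),\qquad \varphi_3=4\arg(s-1+i)-\pi ,
$$
and $0<\varphi_1,\varphi_3<2\pi$. Hence the ray
$\arg w=\frac12\min(\varphi_1,\varphi_3)$ contains none of the points
$q_j$. Let $\Theta_s$ be the graph formed by a very small circle around
$0$, a very large circle around $0$, and the segment of this ray
joining them. These graphs form a continuous family in the fibers of
$N^*$. So the restriction of $u_s$ to $\Theta_s$ vanishes either for
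all $s$ or for no $s$.

As $s\to0$, both $\varphi_1$ and $\varphi_3$ tend to $2\pi$, and the
ray tends to the negative real axis. Then $\Theta_s$ does not meet
$D'$, and the restriction vanishes.

As $s\to2$, the angle $\varphi_3$ tends to $0$ and $\varphi_1$ does
not. Then $\Theta_s$ meets $D$ along a chord $c$ which separates $q_2$
from $q_3$. Let $F$ be the fiber. Being inner, $u_s$ comes from a
non-zero element of $H^1(F,F\sm\Int D)=H^1(F\cap D,\partial D)$. The
chord cuts $F\cap D$ into two once punctured discs, each of which
retracts by deformation onto its boundary. Therefore the restriction
$$
H^1(F\cap D,\partial D)\to H^1(c,\partial c)
=H^1(\Theta_s,\Theta_s\sm\Int c)
$$
is injective. Each of the two components of $\Theta_s\sm\Int c$
contains a circle with non-trivial weight, so
$H^0(\Theta_s\sm\Int c)=0$. Hence the map
$H^1(\Theta_s,\Theta_s\sm\Int c)\to H^1(\Theta_s)$ is injective as
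well, and the restriction of $u_s$ to $\Theta_s$ does not vanish. This
is a contradiction.
\end{proof}

\begin{lemm}\label{l:two}
The space $H^1(N^*,\sigma_{-1})$ has dimension $1$ for exactly one pair
$(\varepsilon,\delta)$ and vanishes for the other three pairs.
\end{lemm}

\begin{proof}
The product of the weights of $\sigma_{-1}$ on the sections
$0,q_1,q_2,q_3$ equals $1$. So $\sigma_{-1}$ extends to the complement
$\widehat N$ of these four sections in $B\times\pp^1$. Its restriction
to $B\times\{\infty\}$ has monodromy $-1$ around $x=i$. By
\eqref{f:gysin} we have
$H^1(N^*,\sigma_{-1})=H^1(\widehat N,\sigma_{-1})$.

The coordinate
$$
z=\frac{w^{-1}-q_3^{-1}}{q_2^{-1}-q_3^{-1}}
$$
takes the values $0,1,\infty$ at $w=q_3,q_2,0$. By \eqref{f:diff} its
value at $w=q_1$ is
$$
\frac{q_2\,(q_1-q_3)}{q_1\,(q_2-q_3)}=\lambda(x).
$$
Thus $\widehat N$ is the pull-back of $U\to P$ by $\lambda$, and the
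weights in the fibers agree.

Let us allow for a moment arbitrary vertical weights at the nine points
of $X$. The resulting systems $\cR$ on $B$ are the systems
$\lambda^*\cH\otimes\chi$, and each character $\chi$ of $\pi_1(B)$
occurs exactly once. By Corollary \ref{c:line}, the space
$H^0(B,\lambda^*\cH\otimes\chi)$ has dimension $1$ if $\cL\otimes\chi$
is trivial, and vanishes otherwise. So there is exactly one choice of
vertical weights for which the cohomology of $\widehat N$ in degree one
is non-zero. We have to show that this choice is of the form
\eqref{f:vertical}.

The collisions are read off from \eqref{f:diff}:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
x_0 & \text{colliding sections} & e & \mu\\ \hline
0 & \{0,q_1\} & 4 & -t\\
1 & \{q_1,q_2\}\ \text{ and }\ \{0,q_3\} & 1\text{ and }4
  & 1\text{ and }1\\
-1 & \{q_1,q_2\} & 1 & 1\\
\pm i & \{q_1,q_2,q_3\} & 1 & -1\\
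2\pm i & \{q_2,q_3\} & 1 & t\\
(2\pm i)/5 & \{q_1,q_3\} & 1 & t^{-1}
\end{array}
$$
At each point the vertical weight $v$ must be such that the monodromy
given by Lemma \ref{l:local} is trivial on $\cL\otimes\chi$.

At $x_0=0,1,-1$ all the eigenvalues of $\prod T_D^{e(D)}$ equal $1$, so
$v=1$. At $x_0=\pm i$ the part of the fiber outside $D$ is an annulus
with weight $-1$. It is acyclic, so all classes are inner and $v=-1$.

Near both points $2\pm i$ the circle $\partial D$ becomes, in the
coordinate $z$, a round circle separating $\{0,1\}$ from
$\{\lambda,\infty\}$. It is isotopic to the circle used in Lemma
\ref{l:hyper} for $\lambda=\infty$. By Corollary \ref{c:line} the line
$\cL$ is therefore inner for the disc around $q_2,q_3$ at one of these
points, say at $2+\varepsilon i$, and outer at the other. Hence
$v=t^{-1}$ at $2+\varepsilon i$ and $v=1$ at $2-\varepsilon i$. In the
same way we find a sign $\delta$ such that $v=t$ at $(2+\delta i)/5$
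and $v=1$ at $(2-\delta i)/5$. These are the weights
\eqref{f:vertical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Denote by $(\varepsilon_t,\delta_t)$ the pair given by Proposition
\ref{p:unique}. We use two antiholomorphic involutions of $\cc\pp^2$
which preserve $E$. Each of them takes the meridian of a line to the
inverse of the meridian of its image.

The first one is $(x,y)\mapsto(1/\bar x,\ \bar y/\bar x)$. It exchanges
the families $A$ and $B$ and preserves the family $C$. It preserves
each of the lines $x=\pm1$, $x=\pm i$. It exchanges $x=2\pm i$ with
$x=(2\pm i)/5$, and $x=0$ with the line at infinity. So it takes
$\rho(t,\varepsilon,\delta)$ to $\rho(t,\delta,\varepsilon)$, and by
uniqueness $\varepsilon_t=\delta_t$.

The second one is $(x,y)\mapsto(\bar x,\bar y)$. It takes
$\rho(t,\varepsilon,\delta)$ to $\rho(t^{-1},-\varepsilon,-\delta)$,
and therefore $\varepsilon_{t^{-1}}=-\varepsilon_t$.

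It follows that $(\varepsilon_t,\delta_t)=(1,1)$ for exactly one of the
two values of $t$. For this $t$ we have
$$
\dim H^1(E,\rho_t)=1,\qquad H^1(E,\rho_t^{-1})=0 .
$$

The space $E$ is obtained from $M(\cA)$ by removing five lines. On each
of them we indicate a point and the product of the weights of $\rho_t$
at this point:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{line} & \text{lines of $\cA$ through the point} & \text{product}
\\ \hline
x=0 & B_1 & t^{-1}\\
x=-1 & C_1 & -1\\
x=2-i & B_1\ \text{and one}\ C_\zeta & t\\
x=(2-i)/5 & A_1\ \text{and one}\ C_\zeta & t^{-1}\\
\text{line at infinity} & A_1 & t
\end{array}
$$
By Lemma \ref{l:add} we have $H^1(M(\cA),\rho_t)=H^1(E,\rho_t)$ for
both values of $t$. This proves the assertions about $\cA$.

Complex conjugation is a homeomorphism $M(\cA)\to M(\bar\cA)$ which
inverts all meridians. Hence
$H^1(M(\bar\cA),\rho)\approx H^1(M(\cA),\rho^{-1})$ for every system of
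weights $\rho$, and the assertions about $\bar\cA$ follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:monodromy}]
The projection $F(\cA)\to M(\cA)$ is a regular covering with group
$\zz/36$ generated by $h$, and the meridian of $\ell$ acts on it as
$h^{\alpha_\ell}$ or $h^{-\alpha_\ell}$, with a sign independent of
$\ell$ and of the arrangement. Since $36$ is prime to $5$, the
eigenspaces of $h^*$ in $H^1(F(\cA),\ff_5)$ for the eigenvalues $2$ and
$3$ are the spaces $H^1(M(\cA),\rho_2)$ and $H^1(M(\cA),\rho_3)$, in an
order fixed by this sign. The same holds for $\bar\cA$. By Theorem
\ref{t:main} the number $2$ is an eigenvalue for exactly one of the two
arrangements. It remains to recall that
$H^1(\,\cdot\,,\ff_5)=\mathrm{Hom}(H_1(\,\cdot\,,\zz),\ff_5)$.
\end{proof}

\section{Non-isomorphic characteristic varieties}\label{s:noniso}

In this section we prove Theorem \ref{t:noniso}. All the generic
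choices below can be made over $\qq(i)$.

Let $\cA^+$ and $\cA^-$ be the images of $\cA$ and of $\bar\cA$ under
generic projective transformations. Let $m,m'$ be two generic lines,
and put
$$
\cC^\pm=\cA\cup\cA^\pm\cup\{m,m'\}.
$$
Each of these two arrangements has $36$ lines, and lines from different
parts meet only at double points. For $\ell\in\cA\cup\cA^\pm$ put
$p_\ell=\ell\cap m$ and $p'_\ell=\ell\cap m'$, and put $o=m\cap m'$. We
call these $69$ points \emph{special}.

Assign to the special points $p$ pairwise distinct integers
$n_p\ge38$, the same for both signs. Through each special point $p$
draw $n_p-2$ generic new lines, and denote the resulting arrangement by
$\cD^\pm$. Each new line contains exactly one special point, and all
its other intersections are double points. The obvious bijection
$\cD^+\to\cD^-$ is an isomorphism of intersection lattices.

Let $\cD$ be one of the arrangements $\cD^\pm$, and let $\cC$ be the
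corresponding $\cC^\pm$. For a special point $p$ denote by
$T_p\subset T(\cD,k)$ the subgroup of characters with weight $1$ on all
the lines not passing through $p$. It is a torus of dimension $n_p-1$.
We regard $T(\cC,k)$, which has dimension $35$, as the subgroup of
characters with weight $1$ on all new lines.

\begin{lemm}\label{l:depth}
Let $\rho\in T(\cD,k)$ be a non-trivial character.

1) If $\rho\in T_p$, then the depth of $\rho$ equals $n_p-2$.

2) If $\rho$ lies in no $T_p$ and $\rho\notin T(\cC,k)$, then the depth
of $\rho$ is zero.

3) If $\rho$ lies in no $T_p$ and $\rho\in T(\cC,k)$, then
$H^1(M(\cD),\rho)=H^1(M(\cC),\rho)$, and the depth is at most $35$.
\end{lemm}

\begin{proof}
1) Choose a line through $p$ with non-trivial weight. Any line not
passing through $p$ meets it at a point where the product of the
weights is non-trivial. By Lemma \ref{l:add} we may discard all the
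lines not passing through $p$. The complement of the remaining lines is
homotopy equivalent to a sphere with $n_p$ punctures, and the assertion
follows.

2) Let $\ell$ be a new line with $\rho(\ell)\ne1$, and let $p$ be its
special point. Add to $\cD$, with weight $1$, all the lines joining $p$
to the other intersection points of $\cD$. By Lemma \ref{l:add} the
depth does not decrease. The projection from $p$ makes the new
complement a bundle as in Section \ref{s:bundles}, if we place at
infinity a line of $\cD$ through $p$ other than $\ell$. The character
is non-trivial on the fiber, because $\rho\notin T_p$. No sections
collide over the puncture corresponding to $\ell$. By Lemma
\ref{l:local} the monodromy of $\cR(\rho)$ around this puncture is the
scalar $\rho(\ell)\ne1$. Now apply \eqref{f:leray}.

3) Let $\ell$ be a new line with special point $p$. Some line not
passing through $p$ has non-trivial weight, and it meets $\ell$ at a
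double point. By Lemma \ref{l:add} we may discard all new lines. The
group $\pi_1(M(\cC))$ is generated by $35$ meridians, which gives the
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noniso}]
Suppose that $\varphi:T(\cD^+,k)\to T(\cD^-,k)$ is an isomorphism as in
1) or 2). We first show that $\varphi(T_p)=T_p$ for every special point
$p$. In the case 1) this holds because, by Lemma \ref{l:depth}, the
non-trivial elements of $T_p$ are exactly the non-trivial characters of
depth $n_p-2$. In the case 2) the same lemma shows that $\cV_1$ is the
union of the tori $T_p$ and of a subset of $T(\cC,k)$. So the $T_p$ are
exactly the irreducible components of $\cV_1$ of dimension greater than
$35$, and their dimensions are pairwise distinct.

Now restrict $\varphi$ to the elements of order dividing $4$, that is,
to the characters with values in $\ff_5^*$. Their depths over $k$ and
over $\ff_5$ are the same. We write this subgroup additively, as
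$$
\Lambda=\Big\{\sum_{\ell\in\cD}a_\ell\,e_\ell\ \Big|\
a_\ell\in\zz/4,\ \ \sum_\ell a_\ell=0\Big\},
$$
and we identify the groups $\Lambda$ for $\cD^+$ and $\cD^-$ by means
of the lattice isomorphism. Then $\varphi$ becomes an automorphism of
$\Lambda$ preserving each subgroup $\Lambda_p=\Lambda\cap T_p$.

Let $\ell\in\cA\cup\cA^+$. The only line through both $p_\ell$ and
$p'_\ell$ is $\ell$, so the sum $\Lambda_{p_\ell}+\Lambda_{p'_\ell}$ is
direct. Its intersection with $\Lambda_o$ is the cyclic group of order
$4$ generated by
$$
e_m-e_{m'}=(e_m-e_\ell)+(e_\ell-e_{m'}).
$$
Hence $\varphi(e_m-e_{m'})=\kappa\,(e_m-e_{m'})$, where
$\kappa=\pm1$ does not depend on $\ell$. Comparing the components in
$\Lambda_{p_\ell}$, we get
$\varphi(e_m-e_\ell)=\kappa\,(e_m-e_\ell)$ for every $\ell$. In
multiplicative notation this means that $\varphi(\rho)=\rho^{\kappa}$
for every $\rho\in\Lambda$ supported on $\cA\cup\cA^+$.

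Let $t$ be as in Theorem \ref{t:main}. Let $\rho'$ and $\rho''$ be the
characters with the weights $\rho_t$ on the first, respectively on the
second block of $17$ lines, and with weight $1$ elsewhere. By Lemmas
\ref{l:depth} and \ref{l:add}, the depths of these characters and of
their inverses can be computed on the corresponding block alone. So
both $\rho'$ and $\rho''$ belong to $\cV_1(\cD^+,k)$, while neither
$(\rho')^{-1}$ nor $\rho''$ belongs to $\cV_1(\cD^-,k)$. The first of
these two facts excludes $\kappa=-1$, and the second excludes
$\kappa=1$.
\end{proof}

\section{Further remarks}\label{s:remarks}

\begin{rema}
Theorem \ref{t:main} can be stated without local systems. Consider the
group $\ff_5\rtimes\ff_5^*$ of order $20$. A character onto $\ff_5^*$
lifts to an epimorphism onto this group if and only if its depth is
positive. So the same assignment of elements of $\ff_5^*$ to the
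meridians lifts to an epimorphism for one of the arrangements $\cA$,
$\bar\cA$ and does not lift for the other.
\end{rema}

\begin{rema}
The prime $5$ is visible in the arrangement. The line $x=1$ has weight
$1$ and meets the other sixteen lines at six points, and at each of
them the product of the weights is $1$. It is thus an inner unramified
component in the terminology of Artal Bartolo \cite{Ar}. After blowing
up these six points its self-intersection number becomes $-5$. The
prime $5$ splits in $\zz[i]$, and the two values of $t$ are the
reductions of $i$ modulo its two factors.
\end{rema}

\begin{rema}
For $k=\cc$ the question remains open, and our method cannot answer it.
Galois conjugate arrangements have the same first characteristic
varieties over $\cc$ (see \cite{Su26}). The positive-dimensional
components are related to the Bieri--Neumann--Strebel invariant, that
is, to the vanishing of the Novikov homology in degree one. Liu
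\cite{Liu} has described this invariant in terms of orbifold pencils.
We do not know whether it is determined by the lattice.
\end{rema}

\end{document}
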